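\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Representativity and Non-revisiting Cycles\\ in Polyhedral Maps on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cycle of a polyhedral map is non-revisiting if its intersection with every face is empty or connected. The non-revisiting cycle problem, which goes back to work of Barnette and of Pulapaka, asks whether every polyhedral map on a surface other than the sphere has a non-contractible non-revisiting cycle. The answer is known to be yes for the projective plane, the torus and the Klein bottle. We show that in general it is no. On infinitely many orientable surfaces, and on infinitely many non-orientable ones, there are polyhedral maps whose only non-revisiting cycles are the face boundaries. On the other hand, we prove that the answer is yes on every surface when the representativity $\rho$ is at least $4$. Further, we show that a graph embedded in an orientable surface has $\lfloor\rho/2\rfloor$ disjoint homotopic non-contractible cycles. This improves the bound $\lfloor(\rho-1)/2\rfloor$ of Brunet, Mohar and Richter for every even $\rho$, and our examples show that it is sharp for $\rho=3$.
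\end{abstract}

\section{Introduction}

A path or cycle in a map is {\it non-revisiting} if it meets each closed face in a connected set or not at all. Such paths were introduced in connection with the Hirsch Conjecture, and Klee \cite{K} showed that they join all pairs of vertices of a 3-polytope. The natural setting on other surfaces is that of a {\it polyhedral map}. This is an embedding of a simple 3-connected graph in which every face is a closed disk and two distinct faces intersect in a vertex, an edge or the empty set. The {\it representativity} $\rho(G)$ of an embedded graph $G$ is the least number of points in which a non-contractible closed curve meets $G$. Polyhedral maps have representativity at least 3 (cf.\ \cite{MT}). Throughout, a surface is a closed connected 2-manifold other than the sphere.

For paths, the influence of the representativity is well understood. Pulapaka and Vince \cite{PV} proved that non-revisiting paths join all pairs of vertices when $\rho\ge4$, and that this can fail when $\rho=3$. Adiprasito and Benedetti \cite{AB} obtained such paths in the dual graphs of normal flag complexes of every dimension. Plummer, Ye and Zha \cite{PYZ} obtained them from large local connectivity.

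Much less is known about cycles. Face boundaries are non-revisiting, so the cycles of interest are the non-contractible (or {\it non-planar}) ones. The faces of the dual map along such a cycle form an annulus or a M\"obius band with no pinched vertex, and the dual map can be split along the boundary of this band. The {\it non-revisiting cycle problem} asks whether every polyhedral map has a non-contractible non-revisiting cycle. For the projective plane, the torus and the Klein bottle, a positive answer goes back to the decomposition theorems of Barnette \cite{B}. Pulapaka \cite{P} took up the problem for other surfaces, and to our knowledge it has remained open. Our first result answers it in the negative.

\begin{thm}\label{thm:counter}
Let $q\equiv7\pmod{36}$ be a sufficiently large prime. Both the orientable and the non-orientable surface of Euler characteristic $q(7-q)/3$ carry a polyhedral map in which every non-revisiting cycle is the boundary of a face. There is also such a map with $254$ vertices on the orientable surface of genus $2541$.
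\end{thm}

The maps are defined over finite fields, and the one with 254 vertices can be checked by hand. They all have representativity 3, as the next result shows they must.

\begin{thm}\label{thm:four}
Every polyhedral map with representativity at least $4$ has a non-contractible non-revisiting cycle.
\end{thm}

Non-revisiting cycles are closely tied to disjoint homotopic cycles of the dual map. Schrijver \cite{S} proved that a graph on the torus has $\lfloor3\rho/4\rfloor$ disjoint non-contractible cycles, and these are necessarily homotopic. For an arbitrary orientable surface, Brunet, Mohar and Richter \cite{BMR} obtained $\lfloor(\rho-1)/2\rfloor$ disjoint homotopic non-separating cycles. Thus two disjoint homotopic non-contractible cycles are forced by $\rho\ge3$ on the torus and by $\rho\ge5$ in general. We show that the exact threshold is 4.

\begin{thm}\label{thm:homotopic}
A graph 2-cell embedded in an orientable surface with representativity $\rho\ge2$ has $\lfloor\rho/2\rfloor$ pairwise disjoint, pairwise homotopic, non-contractible cycles. Infinitely many orientable surfaces carry a polyhedral map in which no two disjoint non-contractible cycles are homotopic.
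\end{thm}

Unlike those of \cite{BMR}, the cycles in Theorem~\ref{thm:homotopic} are not asserted to be non-separating.

The positive results are proved in Section 3, using the lemmas of Section 2. The orientable examples are constructed in Section 4 and the non-orientable ones in Section 5.

\section{Contractible revisits and leftmost cycles}

Let $G$ be a polyhedral map on a surface $\Sigma$. If two distinct faces have two vertices in common, then their intersection is the edge joining these vertices. Consequently, a path with two edges lies on at most one face, and an edge with both ends on a face lies on that face. We use two standard facts about curves \cite{E}: a contractible simple closed curve bounds a disk, and two disjoint homotopic non-contractible simple closed curves bound an annulus. Homotopies of paths keep the ends fixed.

The {\it radial graph} $R$ of a 2-cell embedded graph has a node at every vertex and a node inside every face. It has one edge for each corner of a face, joining the face to the vertex at that corner. It is bipartite, and its shortest non-contractible cycles have length $2\rho$ (cf.\ \cite{MT}). The dual $G^*$ of a polyhedral map $G$ is polyhedral and has the same radial graph.

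The following notions are the analogues for cycles of those used for paths in \cite{PYZ}. Let $C$ be a non-contractible cycle, and let $u$ and $w$ be distinct vertices of $C$ on a face $F$. The arc $uFw$ through the interior of $F$ forms a simple closed {\it dual curve} with each of the two $(u,w)$-paths of $C$. We say that $C$ {\it has only contractible revisits} if, for all such $F$, $u$ and $w$, one of the two dual curves is contractible. Equivalently, $uFw$ is homotopic to a $(u,w)$-path of $C$. This is automatic when $u$ and $w$ lie in one component of $F\cap C$. Write $c(\cdot)$ for the number of components, and put
\[r(C)=\sum_{F\cap C\neq\emptyset}\bigl(c(F\cap C)-1\bigr).\]
The next lemma adapts the rerouting argument of \cite[Lemma 2.3]{PYZ} to cycles.

\begin{lemma}\label{lem:reroute}
If a non-contractible cycle $C$ of a polyhedral map has only contractible revisits, then $C$ is homotopic to a non-revisiting cycle.
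\end{lemma}

\begin{proof}
We use induction on $r(C)$. Suppose that $u$ and $w$ lie in different components of $F\cap C$. The arc $uFw$ and a $(u,w)$-path $C_1$ of $C$ bound a closed disk $D$. Since $C$ is non-contractible, $C\cap D=C_1$.

One of the two $(u,w)$-paths on the boundary of $F$ lies in $D$, and it is not contained in $C$. So it has a subpath $Q$ with ends $a,b$ on $C_1$ and with no edge or inner vertex on $C$. The vertices $a$ and $b$ lie in different components of $F\cap C$, for otherwise $F\cap C$ would be the other $(a,b)$-path on the boundary of $F$.

Let $A$ be the $(a,b)$-path of $C_1$, and let $B$ be the other $(a,b)$-path of $C$. The cycle $A\cup Q$ bounds a disk $D'\subseteq D$, and $B\cap D'=\{a,b\}$. The face $F$ lies outside $D'$, because part of it lies outside $D$. The cycle $C'=B\cup Q$ is homotopic to $C$.

\medskip
\noindent{\bf Claim 1:} {\sl $r(C')<r(C)$.}

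\medskip
\noindent{\it Proof of Claim 1.} If a face $F'$ does not contain $A$, then no component of $F'\cap C$ meets $B$ in more than one component, and so $c(F'\cap B)\le c(F'\cap C)$. This applies to $F$. As $Q$ joins two components of $F\cap B$, we get $c(F\cap C')<c(F\cap C)$.

Let $F'$ be a face inside $D'$. Then $F'\cap C'=F'\cap Q\subseteq F'\cap F$. If this set is disconnected, then $F'\cap F$ is an edge that is not in $Q$ and has both ends on $Q$. This edge lies on the boundary of $D'$, so it is $A$. But $A\not\subseteq F$. Hence $c(F'\cap C')\le1$.

Let $F'\ne F$ be a face outside $D'$. The union $F\cup D'$ is a neighborhood of every inner point of $Q$, so $F'\cap C'=F'\cap B$. It remains to show that $A\not\subseteq F'$. Otherwise $ab$ is a common edge of $F$ and $F'$, different from both $A$ and $Q$. Then $F$ is bounded by $Q\cup ab$ and $F'$ by $A\cup ab$, and $F\cup F'\cup D'$ is a sphere. This contradiction proves Claim 1.

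\medskip
\noindent{\bf Claim 2:} {\sl $C'$ has only contractible revisits.}

\medskip
\noindent{\it Proof of Claim 2.} Let $u'$ and $w'$ lie in different components of $F'\cap C'$ for some face $F'$. If both are on $B$, then $u'F'w'$ is homotopic to a $(u',w')$-path of $C$. This path lies in $B$ or contains $A$, and in the second case we replace $A$ by the homotopic path $Q$.

Otherwise one of them, say $u'$, is an inner vertex of $Q$. By the proof of Claim 1, $F'=F$, and so $w'\notin Q$. We have just seen that $aFw'$ is homotopic to an $(a,w')$-path of $C'$. Adding to this path the part of $Q$ between $u'$ and $a$, or deleting that part if it is already present, gives a $(u',w')$-path of $C'$ homotopic to $u'Fw'$. This proves Claim 2.

\medskip
The induction hypothesis now applies to $C'$.
\end{proof}

\begin{corollary}\label{cor:dual}
Let $G$ be a polyhedral map. If $G^*$ has two disjoint homotopic non-contractible cycles, then $G$ has a non-contractible non-revisiting cycle.
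\end{corollary}

\begin{proof}
The two cycles bound an annulus $T$ which is a union of faces of $G^*$. Consider the edges of $G$ whose dual edges lie in $T$ but not on its boundary. They lie in the interior of $T$. Since the two boundary cycles have no common vertex, these edges separate one from the other. So they contain a cycle $C$ winding once around $T$.

If $u,w\in F\cap C$, then the arc $uFw$ can be drawn in the faces of $G^*$ dual to $u$ and $w$, and hence in $T$. The two dual curves are simple, so their winding numbers in $T$ belong to $\{0,1,-1\}$. When both curves traverse $uFw$ in the same direction, these numbers differ by one. Thus one of them is zero, and Lemma~\ref{lem:reroute} applies.
\end{proof}

Let $\Gamma$ be a cycle of $R$. A {\it return} to $\Gamma$ is a walk in $R$ which has both ends on $\Gamma$ and is not homotopic to any path of $\Gamma$ (trivial paths included). We choose $\Gamma$ so as to control its shortest returns. The rule is to turn at the first opportunity, as in the combinatorial segments of \cite{AB}. It cannot be imposed all the way around a closed curve, but we shall need it only along one half.

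\begin{lemma}\label{lem:left}
Let $G$ be 2-cell embedded with representativity $\rho\ge2$. There are a non-contractible cycle $\Gamma=z_0z_1\cdots z_{2\rho-1}z_0$ of $R$, and a choice of left and right sides along the path $z_0z_1\cdots z_{\rho+1}$, with the following property. Every return to $\Gamma$ of length at most $\rho$ is a path of length exactly $\rho$ with no inner node on $\Gamma$. It joins $z_i$ to $z_{i+\rho}$ for some $1\le i\le\rho$ (where $z_{2\rho}=z_0$), and it leaves $z_i$ on the right.
\end{lemma}

\begin{proof}
Fix a directed edge $z_0z_1$ of a shortest non-contractible cycle of $R$, and fix its left side. For each shortest non-contractible cycle starting with this edge, carry the left side along the cycle. For $1\le i\le\rho$, let $\theta_i$ be the number of edges at $z_i$ that leave the cycle on the left. Choose $\Gamma$ with $(\theta_1,\ldots,\theta_\rho)$ lexicographically least.

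Let $P$ be a return of length at most $\rho$. Its ends are distinct, as a non-contractible closed walk has length at least $2\rho$. With the two paths of $\Gamma$ between its ends, $P$ forms two non-contractible closed walks of total length $2|P|+2\rho\le4\rho$. So both have length exactly $2\rho$. Being shortest non-contractible closed walks, both are cycles. Hence $P$ is a path of length $\rho$ with no inner node on $\Gamma$, and its ends are $z_i$ and $z_{i+\rho}$ for some $1\le i\le\rho$.

Replace $z_iz_{i+1}\cdots z_{i+\rho}$ by $P$. The result is a shortest non-contractible cycle starting with $z_0z_1$, with the same $\theta_1,\ldots,\theta_{i-1}$. If $P$ left $z_i$ on the left, then $\theta_i$ would decrease, contrary to the choice of $\Gamma$.
\end{proof}

\section{Maps with large representativity}

We now prove Theorem~\ref{thm:four} and the first statement of Theorem~\ref{thm:homotopic}. In both proofs, $\Gamma$ is the cycle given by Lemma~\ref{lem:left}.

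\bigskip
\noindent{\it Proof of Theorem~\ref{thm:four}.}
Write the nodes of $\Gamma$ in cyclic order as $v_1,F_1,\ldots,v_\rho,F_\rho$, where the $v_i$ are vertices, the $F_i$ are faces, and indices are taken modulo $\rho$. Let $Q_i$ be one of the two $(v_i,v_{i+1})$-paths on the boundary of $F_i$. If $F_i$ is among $z_1,\ldots,z_\rho$, take the one on the left. Otherwise take either one.

Non-consecutive faces $F_i$ and $F_j$ are disjoint. Indeed, a common vertex $u$ would give a walk $F_iuF_j$ forming two closed walks of length less than $2\rho$ with the paths of $\Gamma$, and one of these would be non-contractible. In particular $F_{i-1}\cap F_{i+1}=\emptyset$, since $\rho\ge4$.

The faces $F_{i-1}$ and $F_i$ meet in $v_i$ or in an edge at $v_i$. So $Q_{i-1}$ and $Q_i$ meet in $v_i$ alone or in this edge. In the second case, delete the edge and $v_i$ from both paths. What remains of $Q_i$ is a path $Q_i'$ from a vertex of $F_{i-1}$ to a vertex of $F_{i+1}$. The union $C$ of the paths $Q_i'$ is a cycle homotopic to $\Gamma$. By Lemma~\ref{lem:reroute}, it suffices to show that $C$ has only contractible revisits.

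Let $u\in Q_i'$ and $w\in Q_j'$ be distinct vertices on a face $F$. If $i=j$, then either $F=F_i$ or $F\cap F_i$ is the edge $uw$. In both cases $uFw$ is homotopic to the $(u,w)$-path of $Q_i'$.

So let $i\ne j$, and consider the walk $P=F_iuFwF_j$ of length 4 in $R$. Suppose that $P$ is a return. By Lemma~\ref{lem:left}, $u$ and $w$ are not on $\Gamma$, so they are inner vertices of $Q_i$ and $Q_j$. Moreover, one of the ends of $P$ is among $z_1,\ldots,z_\rho$, and $P$ leaves it on the right. This contradicts the choice of $Q_i$ or $Q_j$.

Hence $P$ is homotopic to a path $\Gamma_1$ of $\Gamma$, and $uFw$ is homotopic to the walk $uF_i\,\Gamma_1\,F_jw$. Push this walk onto $Q_l$ across each face $F_l$ of $\Gamma_1$, and cancel the deleted edges. The result is a $(u,w)$-path of $C$, as required.
\qed

\bigskip
As in \cite{BMR}, disjoint homotopic cycles will be found at increasing distances from a short non-contractible curve. The extra cycle comes from going one step farther on the left than on the right.

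\begin{thm}\label{thm:half}
If $G$ is 2-cell embedded in an orientable surface $\Sigma$ with representativity $\rho\ge2$, then $G$ has $\lfloor\rho/2\rfloor$ disjoint cycles homotopic to $\Gamma$.
\end{thm}

\begin{proof}
Put $k=\lfloor\rho/2\rfloor$. Let $\pi:\widetilde\Sigma\to\Sigma$ be the covering corresponding to the cyclic group generated by $\Gamma$, and let $\widetilde G$ and $\widetilde R$ be the preimages of $G$ and $R$. Then $\widetilde\Sigma$ is an open annulus. It contains a cycle $\widetilde\Gamma$ which $\pi$ maps homeomorphically onto $\Gamma$, and which divides $\widetilde\Sigma$ into a closed left half and a closed right half.

Let $U$ be the set of vertex nodes of $\widetilde\Gamma$ if $k$ is even, and the set of its face nodes if $k$ is odd. Let $V$ be the set of its other nodes. With $d$ denoting distance in $\widetilde R$, define
\[h(z)=\begin{cases}k-1+d(z,U)&\text{if $z$ is in the left half,}\\ k-d(z,V)&\text{if $z$ is in the right half.}\end{cases}\]
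The two formulas agree on $\widetilde\Gamma$. The function $h$ is odd on vertices and even on faces, and it differs by exactly one on adjacent nodes. It tends to $+\infty$ at the left end of $\widetilde\Sigma$ and to $-\infty$ at the right end.

For $1\le j\le k$, consider the edges of $\widetilde G$ lying between a face with $h\le2j-2$ and a face with $h\ge2j$. Both ends of such an edge have $h=2j-1$. These edges form a finite graph separating the two ends of $\widetilde\Sigma$, so they contain a cycle $C_j$ homotopic to $\widetilde\Gamma$. The cycles $C_1,\ldots,C_k$ are disjoint. It remains to show that $\pi$ is injective on the nodes with $1\le h\le2k-1$.

Suppose that $z\ne z'$ are such nodes and $\pi(z)=\pi(z')$. If $z$ is in the left half, let $W$ be a path of length at most $k$ from $U$ to $z$. Otherwise, let $W$ be a path of length at most $k-1$ from $V$ to $z$. Define $W'$ in the same way for $z'$. Let $P$ be the walk $\pi(W)$ followed by the reverse of $\pi(W')$.

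If $P$ were homotopic to a path of $\Gamma$, then its lift beginning with $W$ would end on $\widetilde\Gamma$, and hence at the first node of $W'$. Uniqueness of lifts would then give $z=z'$. Thus $P$ is a return, of length at most $2k\le\rho$.

By Lemma~\ref{lem:left}, $P$ has length $2k$ and no inner node on $\Gamma$. So $z$ and $z'$ are both in the left half, and $W$ and $W'$ meet $\widetilde\Gamma$ only in their first nodes. Therefore $P$ leaves both of its ends on the left, contradicting Lemma~\ref{lem:left}.
\end{proof}

\section{Hexagonal maps on orientable surfaces}

A path is {\it facial} if it lies on the boundary of a face. A {\it zigzag} is a path $v_0v_1v_2v_3$ such that $v_0v_1v_2$ and $v_1v_2v_3$ lie on two different faces. A zigzag is not facial. All our examples rest on the following criterion.

\begin{lemma}\label{lem:criterion}
Let $G$ be a polyhedral map whose graph is bipartite and whose faces are hexagons. Suppose that
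\begin{itemize}
\item[\rm(a)] any two vertices in the same color class lie on a common face, and
\item[\rm(b)] the ends of every zigzag are opposite vertices of a face.
\end{itemize}
Let $C$ be a non-revisiting cycle which is not the boundary of a face. Then $C$ is a one-sided hexagon. Moreover, $C$ has three edges, any two of which are the end edges of a facial path of length three joining the ends of a zigzag.
\end{lemma}

\begin{proof}
Let $C=v_0v_1\cdots v_{m-1}v_0$. A face containing two vertices of $C$ contains one of the two paths of $C$ between them. Together with (b), this gives the following.
\begin{quote}
$(*)$ If $v_iv_{i+1}v_{i+2}v_{i+3}$ is a zigzag, then $m=6$ and $v_{i+3}v_{i+4}v_{i+5}v_i$ is facial.
\end{quote}

We first show that every path $v_{i-1}v_iv_{i+1}$ is facial. Suppose that $v_{m-1}v_0v_1$ is not. By (a), some face $F$ contains $v_1v_2\cdots v_{m-1}$. It does not contain $v_0$, since it would then contain both edges of $C$ at $v_0$. By (a) again, a face $F'\ne F$ contains $v_0v_1v_2$ or $v_2\cdots v_{m-1}v_0$. If $m\ge6$, the second case is impossible, as $F$ and $F'$ would share $v_2v_3v_4$. If $m=4$, the two cases are symmetric. So we may assume that $v_0v_1v_2v_3$ is a zigzag. By $(*)$, $m=6$ and $v_3v_4v_5v_0$ lies on a face. This face contains $v_3v_4v_5$, so it is $F$. Then $v_0\in F$, a contradiction.

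Let $F_i$ be the face containing $v_{i-1}v_iv_{i+1}$. Call the edge $v_iv_{i+1}$ a {\it switch} if $F_i\ne F_{i+1}$, that is, if it is the middle edge of a zigzag in $C$. There is a switch, because $C$ bounds no face. By $(*)$, $m=6$ and no two switches are opposite edges of $C$.

There cannot be exactly one switch. There cannot be exactly two, since both would lie on the same two faces. So there are three, and they are either consecutive or alternate edges of $C$. If they are $v_0v_1$, $v_1v_2$ and $v_2v_3$, then $F_3=F_4=F_5=F_0$. This face contains the non-adjacent vertices $v_0$ and $v_2$ of $F_1$, so $F_0=F_1$, a contradiction. Thus the switches are alternate edges, and the last assertion of the lemma follows from $(*)$.

Finally, as we go around $C$, the face $F_i$ passes to the other side of $C$ exactly at the switches. Their number is odd, so $C$ is one-sided.
\end{proof}

Our maps are invariant under affine groups, like the generalized Paley maps (cf.\ \cite{J}). Their color classes $X$ and $Y$ are two disjoint copies of $\F_q$. For $x\in X$ and $y\in Y$, we call $y-x\in\F_q$ the {\it label} of the pair $\{x,y\}$. For a subgroup $S$ of $\F_q^*$, let $\mathcal A(S)$ be the group of maps $t\mapsto st+c$ with $s\in S$ and $c\in\F_q$. It acts on $X$ and $Y$ simultaneously, and multiplies labels by elements of $S$.

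Let $q\equiv7\pmod{12}$ be a prime, and let $S$ be the group of nonzero squares. Then $-1\notin S$, and $S$ contains an element $\omega$ of order 3. Let $\alpha$ and $\beta$ be generators of $S$ with $\alpha\beta=\omega$. Join $x\in X$ to $y\in Y$ when their label is in $S$. At a vertex of $X$, let the edge with label $s$ be followed by the edge with label $\alpha s$. At a vertex of $Y$, let it be followed by the edge with label $\beta s$. This rotation system defines a map $M(q,\alpha,\beta)$ on an orientable surface.

\begin{lemma}\label{lem:paley}
Suppose that $\beta+\omega^2$ is a nonzero square, and that
\[\beta^2-\omega\beta+\omega\qquad\text{and}\qquad\beta^2-\beta+\omega\]
are non-squares. Then $M(q,\alpha,\beta)$ is a polyhedral map of Euler characteristic $q(7-q)/3$ in which every non-revisiting cycle is the boundary of a face.
\end{lemma}

\begin{proof}
Trace the face that leaves $x\in X$ along the edge with label $s$. The successive labels are
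\[s,\ \beta s,\ \omega s,\ \omega\beta s,\ \omega^2s,\ \omega^2\beta s,\]
and the walk closes because $1+\omega+\omega^2=0$. Its vertices in $X$ differ by $(1-\beta)\omega^is$, and those in $Y$ differ by $(\omega-\beta)\omega^is$. As $\alpha,\beta\ne1$, the face is a hexagon. Its three pairs of opposite vertices have labels
\[(1-\beta+\omega)\omega^is=-(\beta+\omega^2)\omega^is,\]
which are non-squares.

Put $N=q(q-1)/2$. The group $\mathcal A(S)$ preserves the rotation system and the color classes. It is transitive on the $N$ edges, and hence on the $N/3$ faces. Since $-1\notin S$, it is transitive on each of the following sets of size $N$: the unordered pairs in $X$, the unordered pairs in $Y$, and the pairs with non-square label. Every face contains three pairs from each set. By counting, every pair in these sets lies on exactly one face.

Thus condition (a) holds, and the map is connected. Two distinct faces have at most one common vertex in each class, and two common vertices must be the ends of a common edge. So the map is polyhedral. Its Euler characteristic is $2q-N+N/3=q(7-q)/3$.

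Read a zigzag from its end in $X$. Its labels are $s$, $\beta^{\epsilon}s$ and $\alpha^{\delta}\beta^{\epsilon}s$, with $\epsilon,\delta\in\{1,-1\}$. If $\delta=\epsilon$, the path is facial, so $\delta=-\epsilon$. The label of the pair of ends is then $s(1-\beta^{\epsilon}+\alpha^{-\epsilon}\beta^{\epsilon})$, which equals
\[\omega^2s(\beta^2-\omega\beta+\omega)\qquad\text{or}\qquad\beta^{-2}s(\beta^2-\beta+\omega).\]
Both are non-squares, so (b) holds. An orientable surface has no one-sided cycle, and the result follows from Lemma~\ref{lem:criterion}.
\end{proof}

\noindent{\bf Example.} Take $q=127$, $\omega=19$, $\alpha=69$ and $\beta=15$. In $\F_{127}$ we have $\omega^2=107$, $\omega^3=1$ and $\alpha\beta=\omega$. Also
\[\alpha=14^2,\quad\alpha^9=8,\quad\alpha^{21}=107,\qquad\beta=53^2,\quad\beta^9=16,\quad\beta^{21}=19,\]
so both $\alpha$ and $\beta$ generate the group $S$ of order 63. Finally,
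\[\beta+\omega^2=54^2,\qquad\beta^2-\omega\beta+\omega=-26^2,\qquad\beta^2-\beta+\omega=-5^2.\]
So Lemma~\ref{lem:paley} applies to $M(127,69,15)$. This map has 254 vertices, 8001 edges and 2667 faces, and its genus is 2541.

\bigskip
To obtain infinitely many examples we use character sums, in the manner of Wilson's cyclotomic constructions of designs \cite{W}. Let $q\equiv7\pmod{36}$ be a prime and put $n=(q-1)/6$. Then $n\equiv1\pmod6$. Fix a primitive root $g$, and define the {\it index} $\ind:\F_q^*\to\mathbb Z_6$ by $\ind g^i=i$.

We need the following form of Weil's bound \cite[Theorem 5.41]{LN}. Let $f_1,\ldots,f_r\in\F_q[t]$ be non-constant, with squarefree product of degree at most $D$. Let $\chi_1,\ldots,\chi_r$ be multiplicative characters, not all trivial. Then
\begin{equation}\label{eq:weil}
\Bigl|\sum_t\chi_1(f_1(t))\cdots\chi_r(f_r(t))\Bigr|\le D\sqrt q,
\end{equation}
where $t$ runs over the elements at which no $f_i$ vanishes.

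\begin{lemma}\label{lem:weil}
Let $q\equiv7\pmod{36}$ be a prime which is sufficiently large in terms of $D$. Let $f_1,\ldots,f_r$ be as above, and let $c_1,\ldots,c_r\in\mathbb Z_6$. Let $\lambda=\prod f_i^{a_i}$ and $\mu=\prod f_i^{b_i}$, where the exponents are integers with $|a_1b_2-a_2b_1|\in\{1,2\}$. Then there is $t\in\F_q$ such that $f_i(t)\ne0$ and $\ind f_i(t)=c_i$ for all $i$, and neither $\lambda(t)$ nor $\mu(t)$ is a $p$th power for any prime $p$ dividing $n$.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of primes dividing $n$, and put $\theta=\prod_{p\mid n}(1-1/p)$. The indicator that $u\in\F_q^*$ is not a $p$th power for any $p\mid n$ is
\[\prod_{p\mid n}\Bigl(1-\frac1p\sum_{\psi^p=1}\psi(u)\Bigr)=\sum_{\psi^n=1}w_\psi\psi(u),\]
where $w_1=\theta$ and $\sum|w_\psi|=2^\nu\theta$. The indicator of $\ind u=c$ is $\frac16\sum_{\chi^6=1}\chi(ug^{-c})$.

Multiplying out, we express the number of suitable $t$ as a linear combination of the sums
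\[\sum_t\prod_{i=1}^r\bigl(\chi_i\psi^{a_i}\varphi^{b_i}\bigr)(f_i(t)),\qquad\chi_i^6=\psi^n=\varphi^n=1.\]
The absolute values of the coefficients add up to $4^\nu\theta^2$. Suppose that every $\chi_i\psi^{a_i}\varphi^{b_i}$ is trivial. As $n$ is prime to 6, all the $\chi_i$ and all the $\psi^{a_i}\varphi^{b_i}$ are trivial. The hypothesis on the exponents then gives $\psi^2=\varphi^2=1$, so $\psi=\varphi=1$. This term has coefficient $6^{-r}\theta^2$, and \eqref{eq:weil} applies to all the others.

Hence the number of suitable $t$ is at least
\[\theta^2\bigl(6^{-r}(q-D)-4^\nu D\sqrt q\bigr).\]
Here $r\le D$, and $2^\nu$ is at most the number of divisors of $n$, which is $q^{o(1)}$. So this quantity is positive for large $q$.
\end{proof}

\begin{thm}\label{thm:orient}
For every sufficiently large prime $q\equiv7\pmod{36}$, there are $\alpha$ and $\beta$ for which $M(q,\alpha,\beta)$ is defined and satisfies the hypotheses of Lemma~\ref{lem:paley}.
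\end{thm}

\begin{proof}
Put $\omega=g^{2n}$, so that $\ind\omega=2$. Let
\[f_1=t,\qquad f_2=t+\omega^2,\qquad f_3=t^2-\omega t+\omega,\qquad f_4=t^2-t+\omega.\]
For $q>7$ their product is squarefree. Indeed, the discriminants $\omega(\omega-4)$ and $1-4\omega$ are nonzero, because $4^3\ne1$. The values of $f_3$ and $f_4$ at $-\omega^2$ are $1+2\omega$ and $\omega-1$, which are nonzero. Finally, $f_3-f_4=(1-\omega)t$, and $0$ is a root of $f_1$ only.

Apply Lemma~\ref{lem:weil} with $(c_1,c_2,c_3,c_4)=(4,0,1,1)$, $\lambda=f_1$ and $\mu=f_2$. Let $\beta$ be the resulting element, and put $\alpha=\omega/\beta$. Both have index 4, so they are squares and not cubes. For a prime $p\mid n$, the element $\omega$ is a $p$th power and $\beta$ is not, so neither is $\alpha$. Hence both generate the group of squares, which has order $3n$. The choice of $c_2,c_3,c_4$ gives the three hypotheses of Lemma~\ref{lem:paley}.
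\end{proof}

By Corollary~\ref{cor:dual}, the duals of these maps have no two disjoint homotopic non-contractible cycles. Together with Theorem~\ref{thm:half}, this proves Theorem~\ref{thm:homotopic}.

\section{Hexagonal maps on non-orientable surfaces}

In this section we complete the proof of Theorem~\ref{thm:counter}. We use a smaller group and a less symmetric face. We must also exclude the one-sided hexagon left open by Lemma~\ref{lem:criterion}.

Let $q\equiv7\pmod{36}$ be a prime, and now let $S$ be the group of nonzero sixth powers. It has order $n$, and $\ind(-1)=3$. The group $\mathcal A=\mathcal A(S)$ has odd order $qn$. It has three orbits on the unordered pairs in $X$, distinguished by the index of the difference modulo 3, and the same holds for $Y$. It has six orbits on the pairs with nonzero label, distinguished by the index of the label. It acts regularly on each of these orbits.

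Consider a hexagon $H=x_0y_0x_1y_1x_2y_2$ with $x_i\in X$ and $y_i\in Y$. Its sides have labels
\[\begin{array}{lll}
e_0=y_0-x_0,&e_1=y_0-x_1,&e_2=y_1-x_1,\\
e_3=y_1-x_2,&e_4=y_2-x_2,&e_5=y_2-x_0.
\end{array}\]
Let $e_{i'}$ be the side meeting $e_i$ in $X$, and let $e_{i''}$ be the side meeting $e_i$ in $Y$. Call the sides $e_0$ and $e_3$ {\it partners}, and likewise $e_1$ and $e_5$, and $e_2$ and $e_4$. For each ordered pair of partners $e_i,e_j$, put $z_{ij}=e_{i'}e_j+e_ie_{j''}-e_ie_j$. Explicitly,
\[\begin{array}{ll}
z_{03}=e_3e_5+e_0e_2-e_0e_3,&z_{30}=e_0e_4+e_1e_3-e_0e_3,\\
z_{15}=e_2e_5+e_1e_4-e_1e_5,&z_{51}=e_0e_1+e_0e_5-e_1e_5,\\
z_{24}=e_1e_4+e_2e_5-e_2e_4,&z_{42}=e_2e_3+e_3e_4-e_2e_4.
\end{array}\]

\begin{lemma}\label{lem:base}
If $q$ is sufficiently large, then $H$ can be chosen so that the following hold, with the subscripts of $x$ and $y$ taken modulo $3$.
\begin{itemize}
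\item[\rm(i)] $\ind e_0=\ind e_3=0$, $\ind e_1=\ind e_5=1$ and $\ind e_2=\ind e_4=2$.
\item[\rm(ii)] For $j=0,1,2$, we have $\ind(x_{j+1}-x_j)=\ind(y_{j+1}-y_j)=j$ and $\ind(y_{j+1}-x_j)=3+j$.
\item[\rm(iii)] $\ind z_{ij}=3+\ind e_i$ for all six ordered pairs of partners.
\item[\rm(iv)] Both $\lambda=\dfrac{e_2e_3e_5}{e_0e_1e_4}$ and $\mu=\dfrac{e_1e_3e_4}{e_0e_2e_5}$ generate $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $x_0,\ldots,y_2$ as six independent variables over $\mathbb C$. Conditions (i) and (ii) concern their 15 differences, which are pairwise non-proportional linear forms.

Any five of the $e_i$ are linearly independent. Each $z_{ij}$ is a non-degenerate quadratic form in the three or four $e_i$ occurring in it, and so it is irreducible. Distinct sets of at most four of the $e_i$ span distinct spaces, so two of the $z_{ij}$ could be proportional only if they involve the same $e_i$. The only such pair is $z_{15},z_{24}$, and these are visibly not proportional.

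Thus the product $\Phi$ of the 15 linear and 6 quadratic forms is squarefree of degree 27. A general line therefore meets the hypersurface $\Phi=0$ in 27 distinct points. This is a Zariski open condition on the line, so there are $\mathbf a,\mathbf b\in\mathbb Z^6$ such that $\Phi(\mathbf a+t\mathbf b)$ has degree 27 and no repeated root. The same holds modulo every sufficiently large prime.

Apply Lemma~\ref{lem:weil} to the restrictions of the 21 forms to this line, with the indices prescribed in (i)--(iii). The exponents of $(e_0,e_1)$ are $(-1,-1)$ in $\lambda$ and $(-1,1)$ in $\mu$, so its hypothesis holds. By (i), both $\lambda$ and $\mu$ lie in $S$. Neither is a $p$th power for any prime $p\mid n$, so both generate $S$.
\end{proof}

\begin{thm}\label{thm:nonorient}
Let $H$ be as in Lemma~\ref{lem:base}. The images of $H$ under $\mathcal A$ are the faces of a polyhedral map on the non-orientable surface of Euler characteristic $q(7-q)/3$. Every non-revisiting cycle of this map is the boundary of a face.
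\end{thm}

\begin{proof}
By (ii), the $qn$ images of $H$ are distinct, and every pair within a color class lies on exactly one of them. A pair whose label has index 3, 4 or 5 lies on exactly one image, as a pair of opposite vertices. By (i), a pair whose label has index 0, 1 or 2 is a side of exactly two images, in which it corresponds to two partners. These $3qn$ pairs are the edges of the map. Glue the hexagons along them.

At a vertex of $X$, the corners of the hexagons link the edges with labels $se_1$ and $se_2$, with labels $se_3$ and $se_4$, and with labels $se_5$ and $se_0$, for $s\in S$. Going around the vertex, we therefore meet the labels
\[se_1,\qquad se_2,\qquad\frac{se_2e_3}{e_4},\qquad\frac{se_2e_3e_5}{e_4e_0}=\lambda se_1,\qquad\ldots\]
At a vertex of $Y$, the linked labels are $se_0$ and $se_1$, $se_2$ and $se_3$, and $se_4$ and $se_5$. Here we meet
\[se_0,\qquad se_1,\qquad\frac{se_1e_4}{e_5},\qquad\frac{se_1e_4e_3}{e_5e_2}=\mu se_0,\qquad\ldots\]
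By (iv), the corners at each vertex form a single cycle through all its $3n$ edges. So the hexagons form a closed 2-manifold.

Condition (a) of Lemma~\ref{lem:criterion} holds, so this manifold is connected. Two distinct faces with two common vertices meet exactly in an edge, so the map is polyhedral. Its Euler characteristic is $2q-3qn+qn=q(7-q)/3$.

Suppose that the surface is orientable. Since $\mathcal A$ has odd order, it preserves the orientation. We may then orient every face as the image of $x_0y_0x_1y_1x_2y_2$. But $H$ traverses both partners $e_2$ and $e_4$ from $X$ to $Y$. So an edge whose label has index 2 is traversed in the same direction by both of its faces, a contradiction.

Next, consider a zigzag $y^-xyx^+$ with $x\in X$ and $y\in Y$, and put $\delta=y-x$. The edge $xy$ corresponds to a side $e_i$ in the face containing $y^-xy$, and to its partner $e_j$ in the face containing $xyx^+$. Thus $y^--x=\delta e_{i'}/e_i$ and $y-x^+=\delta e_{j''}/e_j$. It follows that
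\[y^--x^+=\delta\Bigl(\frac{e_{i'}}{e_i}+\frac{e_{j''}}{e_j}-1\Bigr)=\frac{\delta z_{ij}}{e_ie_j}.\]
As $\delta$, $e_i$ and $e_j$ have the same index, (iii) shows that this label has index 3. So the ends of every zigzag are the images of the opposite vertices $x_0$ and $y_1$ of $H$. In particular, condition (b) holds.

A facial path joining the ends of a zigzag is therefore an image of $x_0y_0x_1y_1$ or of $x_0y_2x_2y_1$. The labels of its end edges have indices $0,2$ in the first case and $1,0$ in the second. In both cases exactly one has index 0. If some non-revisiting cycle bounded no face, Lemma~\ref{lem:criterion} would give three edges such that, of any two, exactly one has a label of index 0. This is impossible.
\end{proof}

Theorem~\ref{thm:counter} now follows from Lemma~\ref{lem:paley}, the example after it, and Theorems~\ref{thm:orient} and~\ref{thm:nonorient}.

\section{Concluding remarks}

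Theorems~\ref{thm:counter} and~\ref{thm:four} show that 4 is the least representativity forcing a non-contractible non-revisiting cycle, both for orientable and for non-orientable surfaces. They do not decide the problem on each individual surface. Our explicit example has genus 2541, and we expect that much smaller ones exist.

\begin{prob}
Determine the surfaces on which every polyhedral map has a non-contractible non-revisiting cycle.
\end{prob}

Let $m(\rho)$ be the largest integer such that every graph embedded in an orientable surface with representativity at least $\rho$ has $m(\rho)$ disjoint homotopic non-contractible cycles. By Theorem~\ref{thm:homotopic}, $m(3)=1$, so Schrijver's bound does not extend from the torus to all orientable surfaces. Since that bound is best possible on the torus \cite{S}, we have
\[\lfloor\rho/2\rfloor\le m(\rho)\le\lfloor3\rho/4\rfloor\qquad(\rho\ge2).\]
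We do not know whether the lower bound is attained for any $\rho\ge4$.

\begin{prob}
Determine $m(\rho)$ for $\rho\ge4$.
\end{prob}

\end{document}
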